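\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\source}{source}
\DeclareMathOperator{\psj}{psj}
\def\bc{{\bf c}}

\title[Joins and nonrevisiting in simple polytopes]{Lattices on the 1-skeleta of simple polytopes: short proofs for joins, nonrevisiting paths, and poset topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a linear functional orients the 1-skeleton of a simple polytope as the Hasse diagram of a lattice. Hersh proved that the join of any elements covering a common element is the sink of the face they span with it, and that every open interval is homotopy equivalent to a ball or a sphere. We give short proofs of both theorems. They come from a one-paragraph induction showing that every face is an interval of the lattice. This also proves Hersh's conjecture that no directed path revisits a face. The results extend to directionally simple polytopes.
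\end{abstract}

\maketitle

\section{Introduction}

This paper concerns simple polytopes whose oriented 1-skeleta are Hasse diagrams of lattices. Let $P\subseteq\mathbb R^d$ be a polytope, and let $\bc\in\mathbb R^d$ be a {\bf generic cost vector}, meaning one that is orthogonal to no edge of $P$. Directing every edge towards the endpoint with the larger value of $\bc\cdot x$ produces a directed graph $G(P,\bc)$, whose directed paths are the routes open to the simplex method. Hersh \cite{He} began the study of the case in which $P$ is simple and $G(P,\bc)$ is the Hasse diagram of a lattice. The weak order, the Tamari lattice and the Cambrian lattices all arise in this way.

In this setting, a set $S$ of elements covering an element $u$ has two natural upper bounds. One is its join. The other is its {\bf pseudo-join}, the sink of the smallest face containing $u$ and $S$. The main results of \cite{He}, Theorems 1.1 and 1.2 there, are the following.

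\begin{thm}[Hersh]\label{intro-join}
Let $P$ be a simple polytope and $\bc$ a generic cost vector for which $G(P,\bc)$ is the Hasse diagram of a lattice $L$. Then every set of atoms of $L$, or of any interval of $L$, has its join equal to its pseudo-join.
\end{thm}

\begin{thm}[Hersh]\label{intro-top}
Under the same hypotheses, the order complex of every open interval of $L$ is homotopy equivalent to a ball or a sphere. In particular, the M\"obius function of $L$ takes its values in $\{0,1,-1\}$.
\end{thm}

These are proved below as Theorems \ref{join} and \ref{top}. We obtain them by first proving the next statement, which is Conjecture 1 of \cite{He}. It appears below as Corollary \ref{nonrevisit}.

\begin{thm}\label{intro-nonrevisit}
Under the same hypotheses, a directed path that begins and ends in a face of $P$ lies entirely in that face.
\end{thm}

The proof of Theorem \ref{intro-join} in \cite{He} has two stages. The case of two atoms \cite[Theorem 4.6]{He} uses two nested extremal choices and a case analysis along the boundary of a polygon. A further induction \cite[Theorem 4.7]{He} then handles more atoms. Theorem \ref{intro-top} needs in addition Lemmas 4.1 and 4.9 of that paper. Gaetz and Hersh \cite[Theorem 3.5]{GH} later gave another induction for the second stage, valid for directionally simple polytopes, while quoting the first stage from \cite{He}. These are the only earlier proofs we know.

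Our proof has a single induction, Lemma \ref{key}, and it treats any number of atoms at once. The induction shows only that certain elements lie in a face, without trying to identify them. Theorem \ref{intro-join} then follows by counting the edges at one vertex. Theorem \ref{intro-top} follows from the same lemma and the Crosscut Theorem, independently of Theorem \ref{intro-join}.

Several ideas are taken from earlier work. The configuration in Lemma \ref{key}, a 2-face spanned by an edge inside a face and an edge leaving it, comes from Hersh's proof of \cite[Theorem 4.6]{He}. Hersh also pointed out that her conjecture would imply Theorem \ref{intro-join}. Gaetz and Hersh \cite[Proposition 3.2 and Remark 3.6]{GH} showed that, if nonrevisiting is assumed, it quickly yields the distinctness of joins (our Lemma \ref{independent}) and the case of two atoms. The passage from distinct joins to homotopy type is that of Hersh and M\'esz\'aros \cite{HM} and McConville \cite{Mc}.

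We have not found Theorem \ref{intro-nonrevisit} proved in the literature. It was known for faces containing the source or sink of $P$, for 3-polytopes, for spindles whose distinguished vertices are the source and sink, and for zonotopes \cite{He}. Its conclusion was also known for graph associahedra \cite{BM} and for the Bruhat interval polytopes $Q_{e,w}$ with their standard orientation \cite{GH}.

Section \ref{background} recalls background, and Section \ref{setup} fixes the hypotheses and notation. Section \ref{proofs} proves the three theorems, using no result from \cite{He} or \cite{GH}. Section \ref{applications} gives applications to path lengths and to directionally simple polytopes, and Section \ref{remarks} contains closing remarks.

\section{Background}\label{background}

We follow \cite{St} for posets and \cite{Zi} for polytopes. We write $x\prec y$ when $y$ covers $x$. The {\bf Hasse diagram} of a finite poset has an edge $x\to y$ for each such pair. The {\bf atoms} of an interval $[u,v]$ are its elements covering $u$. If $S$ is a set of elements covering $u$ in a lattice, then $\bigvee S$ denotes its join, with the convention $\bigvee\emptyset=u$.

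For $u<v$, the {\bf order complex} $\Delta(u,v)$ is the simplicial complex of chains in the open interval $(u,v)$. When $u\prec v$ we regard it as the sphere of dimension $-1$. By Hall's theorem, the reduced Euler characteristic of $\Delta(u,v)$ is the value $\mu(u,v)$ of the M\"obius function. We need one result from poset topology, and only for Theorem \ref{intro-top}.

\begin{thm}[Crosscut Theorem, {\cite[Theorem 10.8]{Bj}}]\label{crosscut}
Let $u<v$ in a finite lattice, and let $A$ be the set of atoms of $[u,v]$. Then $\Delta(u,v)$ is homotopy equivalent to the simplicial complex $\{T\subseteq A : \bigvee T<v\}$.
\end{thm}

Faces of a polytope $P$ are taken to be nonempty, and $P$ is one of them. Two faces that meet intersect in a face of each. A $d$-polytope is {\bf simple} if each vertex lies on exactly $d$ edges. In that case every face is simple, and any $k$ edges at a vertex lie in a unique $k$-face, which is the smallest face containing them \cite[Section 2.5]{Zi}.

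An acyclic orientation of the 1-skeleton of $P$ is {\bf facial} if its restriction to each face $F$ has exactly one source and exactly one sink. We denote these by $\source(F)$ and $\sink(F)$. The orientation $G(P,\bc)$ is facial for every generic $\bc$ \cite[Section 3.2]{Zi}.

\section{The standing hypotheses and pseudo-joins}\label{setup}

In this section and the next, $P$ is a simple polytope with a facial orientation that is the Hasse diagram of a lattice $L$. This includes the setting of the introduction, as well as the more general one of \cite[Theorem 5.13]{He}. We use three immediate consequences of the definitions.

\begin{enumerate}
\item[(A)] Every vertex $x$ of a face $F$ satisfies $\source(F)\le x\le\sink(F)$. If $x\ne\sink(F)$, then some vertex of $F$ covers $x$.
\item[(B)] For each set $S$ of elements covering $u$, there is a face $F(u,S)$ of dimension $|S|$ containing $u$, in which the neighbors of $u$ are exactly the elements of $S$.
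\item[(C)] Every vertex of a $k$-face $F$ has exactly $k$ neighbors in $F$.
\end{enumerate}
For (A), follow edges of $F$ forwards or backwards from $x$ until this is no longer possible. Statements (B) and (C) hold because $P$ is simple.

\begin{defn}[\cite{He}]
The {\bf pseudo-join} of a set $S$ of elements covering $u$ is $\psj(S)=\sink(F(u,S))$.
\end{defn}

By (A), the pseudo-join of $S$ is an upper bound for $S\cup\{u\}$. Hence
\begin{equation}\label{easy}
u\le \bigvee S\le \sink(F(u,S)).
\end{equation}

\section{Poset theoretic results on faces, joins and intervals}\label{proofs}

We begin with the lemma from which everything else follows.

\begin{lem}\label{key}
If $x$ is a vertex of a face $F$, then $[x,\sink(F)]\subseteq F$.
\end{lem}

\begin{proof}
We use downward induction on $x$ in $L$, assuming the lemma for every $x'>x$ and every face containing $x'$. Each element of $[x,\sink(F)]$ other than $x$ lies in $[z,\sink(F)]$ for some $z$ with $x\prec z\le\sink(F)$. By induction, it therefore suffices to show that every such $z$ is in $F$.

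Suppose $z\notin F$. Since $x\neq \sink(F)$, there is some $y\in F$ covering $x$. Let $G$ be the 2-face $F(x,\{y,z\})$. Then $F\cap G$ is a proper face of $G$ containing the edge $xy$, so it equals that edge. Now $\sink(F)$ and $\sink(G)$ are both upper bounds for $y$ and $z$. The inductive hypothesis at $y$, applied to $F$ and to $G$, gives
\[
y\vee z\ \in\ [y,\sink(F)]\cap[y,\sink(G)]\ \subseteq\ F\cap G.
\]
Thus $y\vee z$ is $x$ or $y$, and so $z\le y$. This is impossible, because $y$ and $z$ are distinct elements covering $x$.
\end{proof}

\begin{cor}\label{nonrevisit}
The vertex set of each face $F$ is the interval $[\source(F),\sink(F)]$. In particular, a directed path that begins and ends in $F$ stays in $F$.
\end{cor}

\begin{proof}
One inclusion is (A), and the other is Lemma \ref{key} with $x=\source(F)$.
\end{proof}

Next we see that the join of a set of covers determines the set.

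\begin{lem}\label{independent}
Let $T$ be a set of elements covering $u$. If $u\prec a\le\bigvee T$, then $a\in T$.
\end{lem}

\begin{proof}
By \eqref{easy} and Lemma \ref{key}, $a$ lies in $F(u,T)$. It is a neighbor of $u$, so $a\in T$ by (B).
\end{proof}

Now we can prove Theorem \ref{intro-join}. The atoms of an interval $[u,v]$ all cover $u$, and joins in $[u,v]$ agree with joins in $L$, so the following statement covers every interval.

\begin{thm}\label{join}
If $S$ is a set of elements covering $u$, then $\bigvee S=\psj(S)$.
\end{thm}

\begin{proof}
Let $F=F(u,S)$ and $w=\bigvee S$. By \eqref{easy} and Lemma \ref{key}, we have $[u,w]\subseteq F$. For each $a\in S$, Lemma \ref{independent} gives $\bigvee(S\setminus\{a\})<w$, so we may choose $c_a$ with
\[
\bigvee(S\setminus\{a\})\le c_a\prec w.
\]
Then $c_a$ lies above every element of $S\setminus\{a\}$. It does not lie above $a$, since $w$ is the least upper bound of $S$. Hence the $c_a$ are $|S|$ distinct vertices of $F$ covered by $w$. By (C), these are all the neighbors of $w$ in $F$, so $w=\sink(F)$.
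\end{proof}

Reversing all edges preserves the standing hypotheses and replaces $L$ by its dual. So the dual statement in \cite[Theorem 4.7]{He} follows too: the meet of a set of elements covered by $v$ is the source of the face they span with $v$.

We finish with Theorem \ref{intro-top}.

\begin{thm}\label{top}
Let $u<v$, and let $A$ be the set of atoms of $[u,v]$. If $\bigvee A=v$, then $\Delta(u,v)$ is homotopy equivalent to a sphere of dimension $|A|-2$, and $\mu(u,v)=(-1)^{|A|}$. Otherwise $\Delta(u,v)$ is contractible, and $\mu(u,v)=0$.
\end{thm}

\begin{proof}
By Lemma \ref{independent}, each proper subset $T$ of $A$ has $\bigvee T<\bigvee A\le v$. So the complex in Theorem \ref{crosscut} is the boundary of the simplex on $A$ if $\bigvee A=v$, and is the whole simplex otherwise. The values of $\mu$ follow from Hall's theorem.
\end{proof}

\section{Applications to path lengths and to directionally simple polytopes}\label{applications}

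\subsection{Lengths of directed paths}

The usual argument from nonrevisiting now recovers the bound that Preu\ss{} proved, by counting join-irreducibles, in the appendix to \cite{He}.

\begin{cor}\label{length}
If $P$ has dimension $d$ and $n$ facets, then every directed path has at most $n-d$ edges.
\end{cor}

\begin{proof}
Each edge of the path leaves some facet, and by Corollary \ref{nonrevisit} the path never returns to that facet. The facets so obtained are therefore distinct. None of them contains the last vertex, which lies in at least $d$ facets.
\end{proof}

\subsection{Directionally simple polytopes}

A polytope with a facial orientation is {\bf directionally simple} \cite{Ga,GH} if, at each vertex, any $k$ outgoing edges are the edges at that vertex of some $k$-face. When the orientation is a Hasse diagram, this is condition (B).

Gaetz and Hersh observe in \cite[Remark 1.2]{GH} that their determination of the homotopy types of intervals applies to any such polytope whose orientation gives a lattice, provided that it has the nonrevisiting property. The next theorem shows that this proviso always holds. It also gives a new proof of \cite[Theorem 3.5]{GH}.

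\begin{thm}
Let $P$ be directionally simple with respect to a facial orientation that is the Hasse diagram of a lattice. Then Corollaries \ref{nonrevisit} and \ref{length} and Theorems \ref{join} and \ref{top} hold for $P$.
\end{thm}

\begin{proof}
Condition (C) was used only in the proof of Theorem \ref{join}, so only that theorem needs a new argument. We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $F=F(u,S)$ with $S\ne\emptyset$, and let $v=\sink(F)$. By Corollary \ref{nonrevisit}, the vertex set of $F$ is $[u,v]$.

A face is affinely spanned by its edges at any one of its vertices, in particular at its source. Hence the faces $G$ of $F$ are the faces $F(x,T)$ with $x\in[u,v]$ and $T$ a set of atoms of $[x,v]$, each occurring once. For $G=F(x,T)$, put $j(G)=\bigvee T$. Rota's crosscut formula \cite[Corollary 3.9.4]{St} says that $\mu(x,v)$ is the sum of $(-1)^{|T|}$ over the sets $T$ of atoms of $[x,v]$ with join $v$. Therefore
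\[
\sum_{G\subseteq F,\ j(G)=v}(-1)^{\dim G}=\sum_{x\in[u,v]}\mu(x,v)=0.
\]
The faces of $F$ with sink $v$ are those containing $v$. So Euler's relation for the vertex figure of $F$ at $v$ gives
\[
\sum_{G\subseteq F,\ \sink(G)=v}(-1)^{\dim G}=0.
\]
By induction, $j(G)=\sink(G)$ for every proper face $G$ of $F$, so the proper faces contribute equally to the two sums. The face $F$ occurs in the second sum, hence also in the first. That is, $\bigvee S=v$.
\end{proof}

\section{Further remarks}\label{remarks}

\begin{rk}
Nonrevisiting does not force the poset to be a lattice. Barnard and McConville \cite{BM} show that all graph associahedra have the nonrevisiting property, although some of the resulting posets are not lattices.
\end{rk}

\begin{rk}
Hersh also asks, in \cite[Section 6]{He}, about nonrevisiting for simple polytopes when $G(P,\bc)$ is only assumed to be the Hasse diagram of a poset. Our argument does not settle this. The proof of Lemma \ref{key} needs an upper bound for $y$ and $z$ that lies below both $\sink(F)$ and $\sink(G)$, and it is the lattice hypothesis that supplies one.
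\end{rk}

\end{document}
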